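# Primes via Slices: Testing Primality of Ideals without Knowing the Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Deciding whether given polynomials generate a prime ideal is a basic problem of computational algebra. Garg, Oliveira and Saxena placed it in coAM for radical ideals and for equidimensional Cohen–Macaulay ideals, provided that the dimension is supplied and the Generalized Riemann Hypothesis (GRH) holds. Without the dimension, their bound is $\Sigma_3^p\cap\Pi_3^p$.

We show that primality of proper radical ideals is in coAM with no side information. This matches the known coNP-hardness up to randomization. The protocol extends to all proper ideals without embedded primes, at a cost polynomial in the multiplicity of a single component. For ideals that are radical or unmixed, with arbitrary multiplicities and unknown dimension, primality is a difference of two AM languages. We also give AM protocols for lower bounds on the number of components. In place of GRH we use only the recently announced zero-free half-plane for Dedekind zeta functions.

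Finally, we prove that the dependence on the multiplicity is unavoidable for protocols that access the polynomials by evaluation. In that model, primality of Cohen–Macaulay ideals lies outside the polynomial hierarchy. Primality of proper equidimensional Cohen–Macaulay ideals of unknown dimension lies outside coAM.

## 1 Introduction

Prime ideals play the role for polynomial systems that irreducible polynomials play for a single equation. We study the complexity of recognizing them in the Turing model.

**Problem 1.1 (Ideal primality testing).** The input is an algebraic circuit $C$ of size $s$ with outputs $f_1,\dots,f_m\in\mathbb Z[x_1,\dots,x_n]$. Is the ideal $I=(f_1,\dots,f_m)$ of $\mathbb C[x_1,\dots,x_n]$ prime?

The known algorithms for arbitrary ideals use exponential space; see [GOS25] for the history. For radical ideals, Bürgisser and Scheiblechner [BS07] count the irreducible components in polynomial space. Under GRH, Koiran gave AM protocols for the satisfiability of a polynomial system [Koi96] and for lower bounds on its dimension [Koi97]. More recently, satisfiability and several questions about equidimensional decomposition were placed in the counting hierarchy [AGS26, AGOS26].

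The closest work to ours is that of Garg, Oliveira and Saxena [GOS25], who treat ideals that are radical or equidimensional Cohen–Macaulay. Under GRH, they show that Problem 1.1 is in coAM when $\dim I$ is given, and in $\Sigma_3^p\cap\Pi_3^p$ otherwise. They also prove coNP-hardness for proper ideals of both kinds, and they identify the computation of the dimension as the bottleneck. Our main theorem avoids that computation.

The *multiplicity* of a component of $Z(I)$ with prime ideal $P$ is the length of $(\mathbb C[x]/I)_P$. Every component of a radical ideal has multiplicity one.

**Theorem 1.2 (Interactive protocols for primality).** *Suppose that $I$ is a proper ideal without embedded primes, and let $\rho$ be the least dimension of a component of $Z(I)$. Testing whether $I$ is prime is in coAM in each of the following cases.*

1. *$I$ is radical, and nothing besides $C$ is given.*
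2. *An integer $\mu$ is given in unary, and some component of dimension $\rho$ has multiplicity at most $\mu$.*
3. *The number $\rho$ is given.*

Case 1 lowers the bound for proper radical ideals from $\Sigma_3^p\cap\Pi_3^p$ to coAM. Under the standard hardness assumptions that give $\mathrm{AM}=\mathrm{NP}$ [MV05], this problem is therefore coNP-complete.

Case 3 covers every *unmixed* ideal of known dimension, where unmixed means that all associated primes have the same dimension. Equidimensional Cohen–Macaulay ideals are unmixed, so Theorem 1.2 contains the main theorem of [GOS25].

With no side information, and with the unit ideal allowed, we obtain the following.

**Theorem 1.3 (Primality without side information).** *There are languages $\mathcal A,\mathcal B\in\mathrm{AM}$ such that, whenever $I$ is radical or unmixed, $I$ is prime if and only if $C\in\mathcal A\setminus\mathcal B$. Unless the polynomial hierarchy collapses, this problem is in neither AM nor coAM, even for radical ideals.*

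The method also counts components, and this needs no promise on the ideal. Let $c_\mu(I)$ be the number of components of multiplicity at most $\mu$. Let $c_\mu^{\mathbb Q}(I)$ be the number of their Galois orbits. For radical $I$, these are the numbers of minimal primes over $\mathbb C$ and over $\mathbb Q$.

**Theorem 1.4 (Counting components).** *Let $I$ be arbitrary, and let $\mu$ be given in unary.*

1. *For $k$ in unary, deciding whether $c_\mu(I)\ge k$ is in AM.*
2. *For $k\ge1$ in binary and $q$ in unary, there is an AM protocol that accepts if $c^{\mathbb Q}_\mu(I)\ge(1+1/q)k$ and rejects if $c^{\mathbb Q}_\mu(I)\le k$.*

In particular, primality of proper radical ideals over $\mathbb Q$ is also in coAM.

Ideally, Theorem 1.2 would hold for all proper ideals without embedded primes, with no further condition. We do not settle this for circuits. We refute it in the model in which all of the protocols above operate.

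A *black-box* algorithm receives $1^s$, with the promise that the $f_j$ have degree at most $2^s$ and coefficients of at most $2^{2s}$ bits. It may ask for the values of the $f_j$ at points of any explicitly given finite commutative ring. Our upper bounds hold in this model.

**Theorem 1.5 (Black-box lower bounds).** *For every $a\ge1$ there is $\varepsilon>0$ such that the following holds for all large $s$ and all integers $\mu$ with $s\le\mu\le2^{\varepsilon s}$. Consider proper ideals with $n=2$, $m=3$ and all multiplicities at most $\mu$.*

1. *No black-box $\Sigma_a$ machine with running time $\mu$ decides primality of Cohen–Macaulay ideals of dimension one.*
2. *No black-box AM protocol with running time $\mu$ decides non-primality of equidimensional Cohen–Macaulay ideals.*

Thus the dependence on $\mu$ in Theorem 1.2 is optimal in this model, up to a polynomial. Moreover, no black-box argument can drop either equidimensionality or knowledge of the dimension from the Cohen–Macaulay case of the coAM bound in [GOS25].

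**The analytic input.** The upper bounds use a zero-free half-plane for Dedekind zeta functions, stated as Theorem 2.7. We quote it from the recent preprints [Axi26, Liu26], which build on [Ope26], and we have not reverified its proof. A reader may instead treat it as a hypothesis, which GRH implies. We claim no credit for this substitution. Rojas [Roj03] showed that Koiran's theorem needs less than GRH, and [AGOS26] notes that [Axi26] would make that theorem unconditional. To our knowledge, Theorems 1.2–1.4 improve on earlier work even under GRH. Theorem 1.5 does not use the analytic input.

**Summary of contributions.**

1. We give protocols for primality that do not need the dimension, for a larger class of ideals, and we extend them to counting.
2. We prove an effective base change theorem (Theorem 4.1) for locally closed sets of any dimension, which need not be equidimensional.
3. We show that the dependence on the multiplicity is inherent in protocols based on evaluation.

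### 1.1 Proof overview

From [Koi96] we take the strategy of reducing modulo many primes. From [GOS25] we take the idea of detecting components with effective Noether forms, the Lang–Weil bound and two nested set lower bounds.

**Making all components equally large.** A component of dimension $r$ that is defined over $\mathbb F_p$ has about $p^r$ points. A plain point count therefore sees only the top dimension, and it is meaningful only when that dimension is known.

For a radical ideal, one can instead weight each point $x$ by $p^{-\dim T_x}$, where $T_x$ is the tangent space. Every component defined over $\mathbb F_p$ then has weight close to $1$, whatever its dimension.

To allow multiplicities, we count pairs $(x,L)$, where $L$ is a linear slice of codimension $r$ through $x$ on which $x$ is an isolated solution of length at most $\mu$. After padding, these pairs form a set of dimension at most $n(n+1)$. Its components of that dimension correspond exactly to the components of $Z(I)$ of multiplicity at most $\mu$.

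**Base change.** We pass to a hypersurface using Kronecker's parametrization with indeterminate coefficients. The inverse map is given by identities over $\mathbb Z$, so it survives reduction modulo every prime. Up to a small error, the number of points is then determined by how $p$ splits in certain number fields of controlled discriminant.

**Lower bounds.** Every small local quotient of $\mathbb Z[x,y]$ sees $(x,y^\mu)$ as a principal ideal. So a random curve through this fat point looks locally like a random curve together with a disjoint copy of the fat point. Braverman's theorem turns this into a lower bound against the polynomial hierarchy.

## 2 Preliminaries

### 2.1 Notation

We write $V=Z(I)$, and $\mathcal J$ for the Jacobian matrix of $f_1,\dots,f_m$. Dimensions and components are taken over $\overline{\mathbb Q}\subset\mathbb C$ unless another field is named. The empty set has dimension $-1$.

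The *height* of an integer polynomial is the largest bit length of a coefficient. We assume $1\le n,m\le s$. The outputs of $C$ have degree at most $2^s$ and height at most $2^{2s}$ [GOS25, Section 2.3].

Given a parameter $\ell\ge2$, a quantity is *exponential* if it is at most $2^{\ell^c}$ for an absolute constant $c$. The letter $E$ denotes such a bound, and we may enlarge it a bounded number of times within a proof. An integer polynomial is *tame* if it has $\ell^{O(1)}$ variables and exponential degree and height. This includes integers of exponential bit length.

An *$\ell$-bounded set* $Y$ is a formal disjoint union of at most $\ell$ pieces $Z(F)\setminus Z(G)$. Here $F$ and $G$ are sets, of any size, of integer polynomials in at most $\ell$ variables with degree and height at most $2^\ell$. The same equations define $Y(\Bbbk)$ for every field $\Bbbk$. We call $Y$ *efficient* if membership in $Y(\mathbb F_p)$ can be decided from the input in time $\mathrm{poly}(\ell,\log p)$.

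For a number field $K$, let $d_K$ be its discriminant, and let $\nu_K(p)$ be the number of its prime ideals of norm $p$. Let $\Pi(X)$ be the number of primes in $(X,2X]$.

### 2.2 Results from complexity theory

Public-coin protocols with a constant number of rounds collapse to AM [BM88]. Also, AM is closed under intersection and under unions of polynomially many instances.

**Lemma 2.1 (Set lower bound [GS86]).** *Let $\mathcal S$ be a set of strings of polynomial length with a polynomial-time membership test. Given $N>0$, and $q$ in unary, there is an AM protocol with error at most $1/20$ that accepts if $|\mathcal S|\ge(1+1/q)N$ and rejects if $|\mathcal S|\le N$.*

**Lemma 2.2 (Limited independence).**

1. [Bra10] *For every $a$ there is $c$ such that, for large $S$, no Boolean circuit of depth $a$ and size $S$ distinguishes a $(\log S)^c$-wise independent distribution from the uniform one with advantage above $1/500$.*
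2. [AGM03] *Suppose that every $k$ coordinates of a distribution on $\{0,1\}^N$ are within statistical distance $\delta$ of uniform. Then it is within distance $2N^k\delta$ of a $k$-wise independent distribution.*

### 2.3 Results from algebraic geometry

The degree of a closed set is the sum of the degrees of its components.

**Lemma 2.3 (Bézout bounds [Hei83, HS80]).** *Over an algebraically closed field, $m$ polynomials of degree at most $d$ in $n$ variables define a set of degree at most $d^{\min(m,n)}$. Passing to the closure of a linear projection does not increase the degree. A proper closed set of degree $D$ lies in the zero set of a nonzero polynomial of degree at most $D$. A closed subset of $\overline{\mathbb F}_p^{\,n}$ of degree $D$ and dimension at most $r$ has at most $Dp^r$ points in $\mathbb F_p^n$.*

**Lemma 2.4 (Effective Nullstellensatz [Jel05]).** *Let $g$ and the $f_j$ be complex polynomials of degree at most $d$ in $n$ variables. If $g$ vanishes at all common zeros of the $f_j$, then $g^e=\sum h_jf_j$ with $e,\deg h_j\le(2d)^{O(n)}$.*

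**Lemma 2.5 (Noether forms [Kal95, Theorem 7]).** *For $N\ge2$ and $D\ge1$ there are integer polynomials $\Psi_i$, of degree at most $12D^6$ and with $\log\|\Psi_i\|_1\le(ND)^{O(1)}$, with the following property. Over any field, an $N$-variate polynomial of degree at most $D$ is absolutely irreducible of degree $D$ if and only if some $\Psi_i$ is nonzero at its coefficient vector.*

For $D=1$, take the $\Psi_i$ to be the coefficients of the linear terms.

**Lemma 2.6 (Effective Lang–Weil bound [CM06, Theorem 5.2]).** *The number of zeros in $\mathbb F_p^N$ of an absolutely irreducible polynomial of degree $D$ over $\mathbb F_p$ differs from $p^{N-1}$ by at most $(D-1)(D-2)p^{N-3/2}+5D^{13/3}p^{N-2}$.*

### 2.4 Results from number theory

**Theorem 2.7 (Quasi-Riemann hypothesis [Axi26, Liu26]).** *There is an absolute constant $\theta<1$ such that, for every number field $K$, the Dedekind zeta function $\zeta_K(z)$ has no zero with $\operatorname{Re}z>\theta$.*

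We use it only through the following standard consequence. See [FSW26] for a version for Chebotarev's theorem.

**Corollary 2.8.** *There is an absolute constant $\eta\in(0,1/8]$ such that, for every number field $K$ and all $X\ge2$,*
$$\sum_{X<p\le2X}\nu_K(p)=\Pi(X)+O(\mathcal L X^{1-\eta}),\qquad \mathcal L=[K:\mathbb Q]+\log|d_K|.$$
*The implied constant is absolute.*

*Proof.* We may assume $\theta\ge1/2$. Put $\sigma=(1+\theta)/2$ and $\eta=(1-\sigma)/2$. The zero count and the partial fraction expansion in [LO77, Lemmas 5.4 and 5.6], together with Theorem 2.7, give
$$\frac{\zeta_K'}{\zeta_K}(z)+\frac1{z-1}=O\big(\mathcal L\log(|\operatorname{Im}z|+2)\big)\qquad(\sigma\le\operatorname{Re}z\le2).$$
Let $\psi_K(X)=\sum_{N\mathfrak p^j\le X}\log N\mathfrak p$. Moving the line of integration to $\operatorname{Re}z=\sigma$ gives
$$\int_0^X\psi_K=\frac{-1}{2\pi i}\int_{\operatorname{Re}z=2}\frac{\zeta_K'}{\zeta_K}(z)\frac{X^{z+1}}{z(z+1)}\,dz=\frac{X^2}2+O(\mathcal LX^{1+\sigma}).$$
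Since $\psi_K$ is monotone, difference quotients with step $X^{1-\eta}$ yield $\psi_K(X)=X+O(\mathcal LX^{1-\eta})$. The terms whose norm is not prime contribute $O([K:\mathbb Q]\sqrt X\log X)$. Subtract the same estimate for $K=\mathbb Q$ and apply partial summation. ∎

## 3 Height bounds

A tame polynomial has exponentially many monomials, and the $\ell^1$-norm is subadditive and submultiplicative. Tameness is therefore preserved by differentiation, substitution, sums and products of exponential length, and determinants of exponential order.

Gelfond's inequality [HiS00, Proposition B.7.3] says that if an $N$-variate complex polynomial of degree $D$ factors as $\Phi=\prod\varphi_i$, then
$$\prod\|\varphi_i\|_\infty\le e^{ND}\|\Phi\|_\infty.\tag{1}$$
In particular, a factor over $\mathbb Z$ of a nonzero tame polynomial is tame.

**Lemma 3.1.** *Let $F$ be a set of tame polynomials, and let $U$ be a set of variables such that the projection of $Z(F)$ to $\mathbb C^U$ is not dense. Then the ideal generated by $F$ over $\mathbb Z$ contains a nonzero tame polynomial in the variables $U$ alone.*

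*Proof.* By Lemmas 2.3 and 2.4, some nonzero complex polynomial in the variables $U$ equals $\sum_{f\in F}h_ff$ with $\deg h_f\le E$.

Consider the integer matrix of the map $(h_f)\mapsto\sum h_ff$ on tuples of degree at most $E$. It has exponentially many rows and tame entries. Split it into the rows $M_1$, indexed by monomials in $U$, and the remaining rows $M_2$. We have just seen that $\ker M_2\not\subseteq\ker M_1$.

By Cramer's rule, $\ker M_2$ has a basis in which every vector has at most $\operatorname{rank}M_2+1$ nonzero entries, each a minor of $M_2$ up to sign. One of these vectors lies outside $\ker M_1$, and its image is the required polynomial. ∎

**Corollary 3.2.** *Let $Y=Z(F)\setminus Z(g)$, where $g$ and the members of $F$ are tame. If $\dim Y<r$, then there is a nonzero tame integer $\Delta$ such that $|Y(\mathbb F_p)|\le Ep^{r-1}$ for all primes $p\nmid\Delta$.*

*Proof.* Adding a variable $w$ and the equation $1-wg=0$, we may assume that $Y$ is closed. Apply Lemma 3.1 to each set of $r$ variables, and let $\Delta$ be the product of one nonzero coefficient from each resulting polynomial. If $p\nmid\Delta$, then any $r$ coordinates are algebraically dependent on $Y(\overline{\mathbb F}_p)$. This set therefore has dimension less than $r$, and Lemma 2.3 applies. ∎

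## 4 Geometric components and base change

**Theorem 4.1.** *There is a bound $E=2^{\ell^c}$, with $c$ an absolute integer constant, for which the following holds. Let $Y$ be an $\ell$-bounded set with $\dim Y\le r$, where $0\le r\le\ell$. Let $\mathcal C_1,\dots,\mathcal C_t$ be the Galois orbits of its $r$-dimensional components.*

*There are number fields $K_i$ of degree $|\mathcal C_i|$, and a nonzero integer $\Delta$ divisible by every $d_{K_i}$, such that $\sum|\mathcal C_i|\le E$, $\log_2|\Delta|\le E$, and*
$$\left|\frac{|Y(\mathbb F_p)|}{p^r}-\sum_{i=1}^t\nu_{K_i}(p)\right|\le\frac E{\sqrt p}\qquad\text{for all primes }p\nmid\Delta.$$

*Proof.* **Step 1: reduction to a closed set.** The statement is additive over disjoint unions of exponentially many sets. So consider one piece $Z(F)\setminus Z(G)$.

Choose $g_1,\dots,g_b\in G$ forming a basis of the $\mathbb Q$-span of $G$. Then $b$ is exponential. By Cramer's rule, there is a nonzero tame integer $\delta$ such that $\delta G$ lies in the $\mathbb Z$-span of the $g_j$. Over any field in which $\delta\ne0$, the piece is the disjoint union of the sets
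$$Z(F,g_1,\dots,g_{j-1})\setminus Z(g_j)\ \cong\ Z(F,g_1,\dots,g_{j-1},1-wg_j).$$
Exactly one of these sets contains a dense part of any given $r$-dimensional component. We may therefore assume that $Y=Z(F)\subseteq\mathbb A^n$ is closed, with $1\le n\le\ell+1$. By Corollary 3.2, we may also assume $\dim Y=r$.

**Step 2: passage to a hypersurface.** Let $W$ be the union of the $r$-dimensional components, and let $R$ be its reduced coordinate ring over $\mathbb Q$. By Lemma 2.3, there are exponentially many such components.

Choose a smooth point on each. Then choose an integer $r\times n$ matrix $\Lambda$ that is invertible on the tangent spaces at all these points. This requires only that one nonzero polynomial of exponential degree not vanish at $\Lambda$, so we can take $\Lambda$ to have tame entries. The coordinates of $\Lambda x$ are then algebraically independent on every component of $W$.

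With $n$ new variables $u$, define
$$\pi(x,u)=(\Lambda x,\,u,\,u\cdot x)\in\mathbb A^{r+n+1},$$
and write $(y,u,z)$ for the coordinates of the target. For each minimal prime $P$ of $R$, the image of $\pi^*:\mathbb Q[y,u,z]\to(R/P)[u]$ has transcendence degree $r+n$. The kernel is thus generated by an irreducible polynomial, and this polynomial involves $z$.

It follows that the kernel of $\pi^*:\mathbb Q[y,u,z]\to R[u]$ is generated by a primitive squarefree $\Phi\in\mathbb Z[y,u,z]$ that is coprime to $H=\partial\Phi/\partial z$. Lemma 3.1, applied to $F\cup\{y-\Lambda x,\ z-u\cdot x\}$, gives a nonzero tame multiple of $\Phi$. Hence $\Phi$ is tame.

Differentiate the identity $\Phi\circ\pi=0$ in $R[u]$ with respect to $u_i$. This shows that
$$e_i:=(H\circ\pi)\,x_i+(\partial_{u_i}\Phi)\circ\pi$$
is zero in $R[u]$. Consequently $\pi^*$ induces an isomorphism
$$\big(\mathbb Q[y,u,z]/(\Phi)\big)[1/H]\ \cong\ R[u][1/(H\circ\pi)],\tag{2}$$
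under which $\xi=-\nabla_u\Phi/H$ corresponds to $x$. Since $\Phi$ and $H$ are coprime, $H\circ\pi$ vanishes identically on no component of $W\times\mathbb A^n$. Thus (2) gives a Galois-equivariant bijection between the components of $W$ and the absolutely irreducible factors of $\Phi$.

**Step 3: comparison of point counts.** Put
$$A=Z(F,\Phi\circ\pi,e_1,\dots,e_n)\setminus Z(H\circ\pi),\qquad B=Z(\Phi)\setminus Z(H).$$
The identities $f(\xi)=0$ for $f\in F$, $\Lambda\xi=y$ and $u\cdot\xi=z$ hold in the left side of (2). After multiplication by a power of $H$, each says that $\Phi$ divides some integer polynomial over $\mathbb Q$. By Gauss's lemma, it does so over $\mathbb Z$.

Therefore, for every prime $p$, the map $(y,u,z)\mapsto(\xi,u)$ sends $B(\mathbb F_p)$ into $A(\mathbb F_p)$ and is a right inverse of $\pi$. The equations $e_i=0$ make it a left inverse too. So $|A(\mathbb F_p)|=|B(\mathbb F_p)|$.

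The complement of $A$ in $Y\times\mathbb A^n$ is covered by $n+2$ subsets, given by the conditions $H\circ\pi=0$, $\Phi\circ\pi\ne0$ and $e_i\ne0$. Each has dimension less than $r+n$, and so does $Z(\Phi,H)$. By Corollary 3.2, for all $p$ not dividing a nonzero tame integer,
$$p^n|Y(\mathbb F_p)|=|Z(\Phi)(\mathbb F_p)|+O(Ep^{r+n-1}).\tag{3}$$

**Step 4: counting on the hypersurface.** Write $\Phi=a\prod\varphi$, where $a\in\mathbb Z$ and the $\varphi$ are absolutely irreducible with lexicographic leading coefficient $1$. Gauss's lemma at each finite place shows that the coefficients of $a\varphi$ are algebraic integers. By (1), they have absolute value at most $2^E$.

Choose an integer linear form $\kappa$ on coefficient vectors such that the numbers $\alpha_\varphi=\kappa(a\varphi)$ are distinct. As with $\Lambda$, it can be taken to have tame entries. Then $g(T)=\prod_\varphi(T-\alpha_\varphi)$ is a monic, separable, tame integer polynomial. Its irreducible factors correspond to the orbits $\mathcal C_i$ and define fields $K_i$ of degree $|\mathcal C_i|$. Each $d_{K_i}$ divides the tame integer $\operatorname{disc}g$.

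For each $\varphi$, choose a Noether form of Lemma 2.5 whose value $\beta_\varphi$ at $a\varphi$ is nonzero, using the same form throughout each orbit. Then $\prod\beta_\varphi$ is a nonzero tame integer.

Let $p\nmid a\cdot\operatorname{disc}g\cdot\prod\beta_\varphi$, and fix a homomorphism from the ring of all algebraic integers to $\overline{\mathbb F}_p$. The reductions of the $a\varphi$ are absolutely irreducible. They have the same leading coefficient and distinct values under $\kappa$. So they are the distinct irreducible factors of $\Phi\bmod p$, and Frobenius permutes them.

Since $\kappa$ commutes with Frobenius, the reduction of $a\varphi$ is defined over $\mathbb F_p$ exactly when the reduction of $\alpha_\varphi$ lies in $\mathbb F_p$. By the Dedekind–Kummer theorem, there are $\sum_i\nu_{K_i}(p)$ such factors.

By Lemma 2.6, each of them has $p^{r+n}+O(Ep^{r+n-1/2})$ zeros over $\mathbb F_p$. A rational zero of any other factor is also a zero of its Frobenius conjugate. By Lemma 2.3, only $O(Ep^{r+n-1})$ rational points lie on two distinct factors. Together with (3), this proves the theorem. ∎

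**Corollary 4.2.** *There is an absolute integer $c_1$ with the following property. In the setting of Theorem 4.1, suppose that $Y$ has at least $k\ge1$ components of dimension $r$, and let $X\ge E^{c_1k}$. Then at least $1000E$ primes $p\in(X,2X]$ satisfy $|Y(\mathbb F_p)|\ge(k-\frac14)p^r$.*

*Proof.* Choose $k$ distinct pairs $(i,\sigma)$, where $\sigma$ is an embedding $K_i\to\mathbb C$. Let $K$ be the compositum of the images. Then $[K:\mathbb Q]\le E^k$. The root discriminant of a compositum is at most the product of the root discriminants, so $\log|d_K|\le kE^{k+1}$.

A prime $p\nmid\Delta$ is unramified in the Galois closure of $K$. If $\nu_K(p)\ge1$, then a Frobenius element at $p$ fixes some embedding of $K$. It then fixes the $k$ embeddings obtained by composing that one with the chosen $\sigma$. Hence $\sum_i\nu_{K_i}(p)\ge k$.

By Corollary 2.8, the number of such primes in $(X,2X]$ is at least
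$$E^{-k}\big(\Pi(X)-O(kE^{k+1}X^{1-\eta})\big)-E.$$
For large $c_1$, this exceeds $1000E$, and also $E/\sqrt X\le1/4$. Now apply Theorem 4.1. ∎

## 5 Interactive proofs of primality testing

### 5.1 Components of top dimension

**Proposition 5.1.** *Let $Y$ be an efficient $\ell$-bounded set, and let $0\le r\le\ell$ and $1\le k\le\ell$. There is an AM protocol with running time $\mathrm{poly}(\ell)$ that decides the statement*
$$\mathrm{Top}(Y,r,k):\quad\dim Y>r,\ \text{ or }Y\text{ has at least }k\text{ components of dimension }r.$$

> **Algorithm 1.** Let $E$ be as in Theorem 4.1, and put $X=E^{c_1k}$.
>
> **Arthur** sends a pairwise independent hash function $h$ from the integers in $(X,2X]$ to $\{0,\dots,32E-1\}$.
>
> **Merlin** sends an integer $p\in(X,2X]$.
>
> **Arthur** rejects unless $p$ is prime and $h(p)=0$. They then use Lemma 2.1 to distinguish $|Y(\mathbb F_p)|\ge(k-\frac14)p^r$ from $|Y(\mathbb F_p)|\le(k-\frac34)p^r$.

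*Proof.* Suppose that the statement holds. Then at least $1000E$ primes in the range satisfy the first inequality. If $\dim Y=r$, this is Corollary 4.2. If $\dim Y>r$, apply that corollary in dimension $\dim Y$ with one component, and use $\frac34p\ge k$. By Chebyshev's inequality, one of these primes hashes to $0$ except with probability $32/1000$. Arthur therefore accepts with probability above $0.9$.

Suppose that the statement fails. Then Theorem 4.1 applies, and $\sum_i\nu_{K_i}(p)\le k-1$ for all $p$. So the second inequality holds for all but at most $E$ primes in the range. The probability that one of the exceptions hashes to $0$ is at most $1/32$. Arthur therefore accepts with probability below $0.1$. ∎

Note that $\mathrm{Top}(Y,r,1)$ says that $\dim Y\ge r$.

### 5.2 Slices of bounded length

Let $\Bbbk$ be a field, and let $O=\Bbbk[[y_1,\dots,y_n]]$ have maximal ideal $\mathfrak m$. For $x\in\Bbbk^n$ and $L\in\Bbbk^{r\times n}$, put
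$$J=\big(f_1(x+y),\dots,f_m(x+y),\,Ly\big)\subseteq O,\qquad\lambda(x,L)=\dim_\Bbbk O/J.$$
For $0\le r\le n$, define
$$Y_{r,\mu}(\Bbbk)=\{(x,L):f_1(x)=\dots=f_m(x)=0,\ \lambda(x,L)\le\mu\}.$$

The algorithm in the next lemma is Mourrain's integration method for Macaulay's dual spaces [Mou97], adapted to circuits. Slices and dual spaces are also used in the numerical local dimension test of [BHPS09].

**Lemma 5.2.** *The set $Y_{r,\mu}$ is open in $V\times\mathbb A^{rn}$. It is efficient and $\ell$-bounded for some $\ell=(s+\mu)^{O(1)}$.*

*Proof.* Let $\lambda_j=\dim O/(J+\mathfrak m^j)$. This sequence is nondecreasing and starts at $\lambda_0=0$. If $\lambda_j=\lambda_{j+1}$, then $\mathfrak m^j\subseteq J$ by Nakayama's lemma. Hence $\lambda(x,L)\le\mu$ if and only if $\lambda_{\mu+1}\le\mu$.

Form the matrix whose columns are the generators of $J$ times the monomials of degree at most $\mu$, truncated modulo $\mathfrak m^{\mu+1}$. It has $N=\binom{n+\mu}n\le2^{n+\mu}$ rows, and its entries are integer polynomials in $(x,L)$. The condition $\lambda_{\mu+1}\le\mu$ says that some minor of order $N-\mu$ is nonzero. These minors are tame with respect to the parameter $s+\mu$. This proves openness and boundedness.

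For efficiency, consider the linear forms $\xi$ on $O$ that vanish on some power of $\mathfrak m$, with the action $(g\xi)(h)=\xi(gh)$. Let $D_j$ be the space of those killed by $J+\mathfrak m^j$, so that $\dim D_j=\lambda_j$. Put
$$D_j^+=\{\xi:y_i\xi\in D_j\text{ for all }i\}.$$
The map $\xi\mapsto(\xi(1),y_1\xi,\dots,y_n\xi)$ is an isomorphism
$$D_j^+\ \cong\ \Bbbk\times\{(\xi_1,\dots,\xi_n)\in D_j^n:\ y_i\xi_l=y_l\xi_i\text{ for all }i,l\}.$$
Indeed, the inverse is given by $\xi(y^\alpha)=\xi_i(y^\alpha/y_i)$ for any $i$ with $\alpha_i>0$. The displayed relations make this well defined.

Suppose we know, in some basis of $D_j$, the matrices of the $y_i$ and the functional $\xi\mapsto\xi(1)$. Linear algebra then gives the inclusion $D_j\subseteq D_j^+$ and the same data for $D_j^+$. This space has dimension at most $1+n\lambda_j$.

We have $D_{j+1}=\{\xi\in D_j^+:J\xi=0\}$. To compute it, evaluate the generators of $J$ at the commuting matrices of the $y_i$ on $D_j^+$, and intersect the kernels. These matrices generate a commutative algebra of dimension $\dim D_j^+$, so black-box access to the $f_j$ suffices.

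Start from $D_0=0$. Reject as soon as some $\lambda_j$ exceeds $\mu$, and accept if this has not happened by $j=\mu+1$. Over $\mathbb F_p$ this takes time $\mathrm{poly}(s,\mu,\log p)$. ∎

**Lemma 5.3.**

1. *Over any algebraically closed field, if $(x,L)\in Y_{r,\mu}$, then every component of $Z(f_1,\dots,f_m)$ through $x$ has dimension at most $r$.*
2. *Over $\mathbb C$, let $W$ be an $r$-dimensional component of $V$. Then $Y_{r,\mu}$ meets $W\times\mathbb A^{rn}$ if and only if $W$ has multiplicity at most $\mu$.*

*Proof.* The local ring at $x$ has finite length modulo $r$ elements. Part 1 is therefore Krull's height theorem.

For part 2, let $A=\mathbb C[x]/I$, let $P$ be the prime of $W$, and let $e$ be its multiplicity. Take a filtration of $A$ whose quotients have the form $A/P_i$ with $P_i$ prime. Since $P$ is minimal, exactly $e$ of the $P_i$ equal $P$, and the others are not contained in $P$.

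So for $x$ in a dense open subset of $W$, the local ring $A_x$ has a filtration with $e$ quotients, each isomorphic to the regular local ring $(A/P)_x$. If $L$ is invertible on $T_xW$, then the $r$ equations of the slice form a regular system of parameters of $(A/P)_x$. They form a regular sequence on each quotient, so reduction modulo them preserves the exactness of the filtration. Hence $\lambda(x,L)=e$.

Thus $\lambda=e$ on a dense subset of $W\times\mathbb A^{rn}$. Since $Y_{r,\mu}$ is open, part 2 follows. ∎

### 5.3 Proof of main theorems

*Proof of Theorem 1.4.* Put $N=n(n+1)$ and
$$Y=\bigsqcup_{r=0}^nY_{r,\mu}\times\mathbb A^{(n-r)(n+1)}.$$
By Lemma 5.2, $Y$ is efficient and $\ell$-bounded with $\ell$ polynomial in the input length. By Lemma 5.3, $\dim Y\le N$. The same lemma gives a Galois-equivariant bijection between the $N$-dimensional components of $Y$ and the components of $V$ of multiplicity at most $\mu$. So $c_\mu(I)\ge k$ is equivalent to $\mathrm{Top}(Y,N,k)$. Taking $\ell\ge k$, part 1 follows from Proposition 5.1.

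For part 2 we average over primes, as Weinberger [Wei84] did to count the factors of a univariate polynomial. Let $t=c_\mu^{\mathbb Q}(I)$. Lemma 5.3(1) holds in every characteristic. Together with Lemma 2.3, it gives $|Y(\mathbb F_p)|\le Ep^N$ for all primes, including those that divide $\Delta$. Theorem 4.1 and Corollary 2.8 therefore give
$$\sum_{X<p\le2X}\frac{|Y(\mathbb F_p)|}{p^N}=t\,\Pi(X)+O(E^2X^{1-\eta}).$$

Put $M=(2X)^{N+1}$. Let $\mathcal S$ be the set of triples $(p,y,i)$ in which $p\in(X,2X]$ is prime, $y\in Y(\mathbb F_p)$ and $1\le i\le\lceil M/p^N\rceil$. Membership in $\mathcal S$ can be tested in polynomial time. By the prime number theorem,
$$\frac{|\mathcal S|\ln X}{MX}=t\big(1+O(1/\log X)\big)+O(E^2X^{-\eta}\log X).$$
Take $\log X$ to be a sufficiently large polynomial in $\ell$ and $q$. The right side then differs from $t$ by at most $(t+1)/(20q)$. The two cases of part 2 give sizes whose ratio is $1+\Omega(1/q)$, and Lemma 2.1 applies. ∎

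*Proof of Theorem 1.2.* Case 1 is case 2 with $\mu=1$. For $0\le r\le n$, let
$$V_r^{\rm sing}=\{x\in V:\operatorname{rank}\mathcal J(x)<n-r\}.$$
This set is $s^{O(1)}$-bounded. It is efficient, because $\mathcal J(x)$ can be found by evaluating the $f_j$ over $\mathbb F_p[\epsilon]/(\epsilon^2)$.

> **Algorithm 2 (Non-primality).** Merlin sends $r\in\{0,\dots,n\}$. Using Algorithm 1, he proves both of the following.
>
> (i) $Y_{r,\mu}\ne\emptyset$, that is, $\mathrm{Top}(Y_{r,\mu},0,1)$.
>
> (ii) $\mathrm{Top}(V,r,2)$ or $\mathrm{Top}(V_r^{\rm sing},r,1)$.

By Proposition 5.1, the inputs for which such an $r$ exists form a language in AM. We show that, under the promise of case 2, such an $r$ exists exactly when $I$ is not prime.

Suppose that $I$ is prime and that (i) holds. Then $\dim V\le r$ by Lemma 5.3(1), so $\mathrm{Top}(V,r,2)$ fails. The second alternative in (ii) would force $r=\dim V$ and $V_r^{\rm sing}=V$. This is impossible, since $\mathcal J$ has rank $n-\dim V$ at the smooth points of $V$.

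Suppose that $I$ is not prime, and take $r=\rho$. Then (i) holds by Lemma 5.3(2). If $V$ is reducible, then $\mathrm{Top}(V,\rho,2)$ holds, because every component has dimension at least $\rho$.

If $V$ is irreducible, then $I$ is primary, as it has no embedded primes. Since $I$ is not prime, its multiplicity exceeds one. If $\operatorname{rank}\mathcal J(x)\ge n-\rho$ at some $x\in V$, then the local ring at $x$ would be regular, and the multiplicity would be one. Hence $V_\rho^{\rm sing}=V$, and (ii) holds.

In case 3, Arthur sets $r=\rho$ himself and omits (i). The same argument applies. ∎

*Proof of Theorem 1.3.* Let $\mathcal A=\{C:c_1(I)\ge1\}$, which is in AM by Theorem 1.4. Let $\mathcal B$ be the language of Algorithm 2 with $\mu=1$.

Every prime ideal lies in $\mathcal A\setminus\mathcal B$. Conversely, suppose that $I$ is radical or unmixed and that $C\in\mathcal A$. Then $I$ is proper, has no embedded primes, and has a component of least dimension with multiplicity one. So the promise of case 2 holds with $\mu=1$, and $C\notin\mathcal B$ implies that $I$ is prime.

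For the lower bounds, recall that $\mathrm{coNP}\subseteq\mathrm{AM}$ collapses the polynomial hierarchy [BHZ87]. If primality were in AM, this inclusion would follow from the coNP-hardness proved in [GOS25].

Suppose instead that primality is in coAM. The usual arithmetization of a 3CNF, including the equations $x_i^2=x_i$, gives a radical ideal. It is prime exactly when the formula has one satisfying assignment. So some AM protocol accepts unsatisfiable formulas and rejects uniquely satisfiable ones.

Given any formula, Arthur samples polynomially many Valiant–Vazirani restrictions [VV86]. He accepts if an amplified version of this protocol accepts all of them. If the formula is unsatisfiable, so are all the restrictions. Otherwise, with high probability, one of them is uniquely satisfiable. Hence $\mathrm{coNP}\subseteq\mathrm{AM}$. ∎

## 6 Black-box lower bounds

The model is close to the algebraic query model of [AW09]. A query specifies a finite commutative ring $A$, by the orders of its cyclic additive factors and by its structure constants, together with a point of $A^n$. A query of length at most $\mu$ thus has $|A|\le2^\mu$.

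A $\Sigma_a$ machine consists of $a$ alternating blocks of quantifiers followed by a deterministic oracle computation. In an AM protocol, Arthur's coins are followed by a $\Sigma_1$ machine. The running time includes the lengths of the quantified strings, the queries and the answers.

We use the classical translation of such machines into circuits of constant depth [FSS84]. For the use of limited independence in oracle separations, see [Aar10].

**Lemma 6.1.** *For every $a$ there is an integer $c\ge1$ such that the following holds for all large $B$, with $k=B^c$. Let $(X_i)$ be at most $2^B$ random variables, with values in sets $\Omega_i$ of size at most $2^B$. Suppose that any $k$ of them are jointly within distance $2^{-3Bk}$ of uniform. Consider a circuit of depth $a$ and size $2^B$, each of whose inputs is a predicate of a single $X_i$. Replacing the $X_i$ by independent uniform variables changes its acceptance probability by at most $1/100$.*

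*Proof.* Put $b=4Bk$. For each $i$, partition $\{0,1\}^b$ into $|\Omega_i|$ intervals whose lengths differ by at most one. Encode $X_i$ by a random element of the corresponding interval, using fresh randomness for each $i$.

Comparison with a constant has circuits of depth two and size $O(b^2)$. So the circuit becomes a Boolean circuit of depth $a+O(1)$ and size at most $2^{3B}$, with at most $2^{2B}$ input bits. Any $k$ of these bits are within distance
$$2^{-3Bk}+k2^{B-b}\le2^{1-3Bk}$$
of uniform. This holds both for the given variables and for independent uniform ones.

By Lemma 2.2(2), both distributions are within distance $2^{2-Bk}$ of $k$-wise independent distributions. Lemma 2.2(1) finishes the proof. ∎

*Proof of Theorem 1.5.* Put $B=8\mu^4$, take $k$ from Lemma 6.1 for depth $a+2$, and put $D=4Bk$. Let $R=\mathbb Z[x,y]$.

**The instances.** Choose $v_0,\dots,v_3,w_0,\dots,w_3\in R$ of degree at most $D$, with independent coefficients uniform in $\{0,\dots,2^D-1\}$. Put
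$$g_j=xv_j+y^\mu w_j,\qquad Q=\prod_{p\le100\mu^2}p^\mu.$$
Define three random systems:
$$\mathbf P=Qg_0\,(v_1,v_2,v_3),\qquad\mathbf M=Qv_0\,(g_1,g_2,g_3),\qquad\mathbf F=Q\,(g_1,g_2,g_3).$$
Their degrees and heights are $\mu^{O(1)}$, and hence at most $2^s$ for small $\varepsilon$.

We claim that, with probability at least $0.99$, the following hold over $\mathbb C$.

- The polynomials $v_0$ and $g_0$ are irreducible.
- The polynomials $v_1,v_2,v_3$ have no common zero, and $g_1,g_2,g_3$ have none except the origin.
- Neither $v_0$ nor $v_1w_2-v_2w_1$ vanishes at the origin.

By the Schwartz–Zippel lemma, it suffices to show that each condition fails only inside a hypersurface of degree $D^{O(1)}$ in the space of coefficients. For the third condition this is clear.

For the first, use Lemma 2.5. The examples $v_0=x+y^D$ and $g_0=x+y^{D+\mu}$ show that in each case some Noether form is not identically zero.

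For the second, at each relevant point of $\mathbb C^2$ the three equations impose independent linear conditions on the coefficients. The incidence set therefore has codimension three, and its projection to the coefficients is not dense. Lemma 2.3 bounds the degree. This proves the claim.

When these conditions hold, $(g_1,g_2,g_3)=(x,y^\mu)$, as can be checked locally. The three systems then generate the following ideals.

- $\mathbf P$ generates the principal prime ideal $(g_0)$, which is equidimensional Cohen–Macaulay of dimension one.
- $\mathbf M$ generates $(v_0)\cap(x,y^\mu)$. The two ideals are comaximal, so this is Cohen–Macaulay of dimension one. It is not prime.
- $\mathbf F$ generates $(x,y^\mu)$, which is equidimensional Cohen–Macaulay and not prime.

All multiplicities are $1$ or $\mu$.

**Queries as table lookups.** Let $\mathcal M$ be the set of maximal ideals $\mathfrak m\subset R$ with $|R/\mathfrak m|\le2^\mu$. Then $|\mathcal M|\le2^{3\mu}$. Each $\mathfrak m$ has three generators, so $|R/\mathfrak m^\mu|\le2^{\mu^4}$.

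A query is a homomorphism $R\to A$ with $|A|\le2^\mu$. Its image is a product of at most $\mu$ local rings, each a quotient of $R/\mathfrak m^\mu$ for some $\mathfrak m\in\mathcal M$. The answer is thus determined by at most $\mu$ entries of the table
$$\big((f_1,f_2,f_3)\bmod\mathfrak m^\mu\big)_{\mathfrak m\in\mathcal M}.$$
By the Chinese remainder theorem, the answer is defined for an arbitrary table. The event that it takes a given value is a conjunction of conditions on single entries.

Let $X_{\mathfrak m}$ be the tuple of the eight polynomials $v_j,w_j$ modulo $\mathfrak m^\mu$. Expand the quantifiers of a $\Sigma_a$ machine, and then its accepting sequences of answers. For each of the three systems, this gives a circuit of depth $a+2$ and size at most $2^B$ whose inputs are predicates of single variables $X_{\mathfrak m}$.

**Passing to independent entries.** Fix at most $k$ ideals of $\mathcal M$, and let $A'$ be the product of the corresponding rings $R/\mathfrak m^\mu$. It is a quotient of $R$ with at most $2^{k\mu^4}$ elements.

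The images in $A'$ of the polynomials of degree at most $j$ form a chain of subgroups, which grows strictly until it reaches $A'$. Since $D\ge\log_2|A'|$, the polynomials of degree at most $D$ map onto $A'$. Each random coefficient is within distance $|A'|2^{-D}$ of uniform modulo $|A'|$. So the chosen variables $X_{\mathfrak m}$ are jointly within distance
$$8(D+1)^2\,2^{k\mu^4-D}\le2^{-3Bk}$$
of uniform. By Lemma 6.1, we may make all the $X_{\mathfrak m}$ independent and uniform, changing each acceptance probability by at most $0.01$. Call the resulting tables $\mathbf P^*,\mathbf M^*,\mathbf F^*$.

In $R/\mathfrak m^\mu$ the ideal $(x,y^\mu)$ is principal. It is generated by $\gamma=x$ if $y\in\mathfrak m$, and by $\gamma=1$ otherwise. So $g_j$ has the same distribution as $\gamma v_j$. The entries at $\mathfrak m$ are therefore distributed as follows:
$$\mathbf P^*\text{ and }\mathbf M^*:\quad Q\gamma v_0\,(v_1,v_2,v_3),\qquad\qquad\mathbf F^*:\quad Q\gamma\,(v_1,v_2,v_3).$$

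**Part 1.** The tables $\mathbf P^*$ and $\mathbf M^*$ have the same distribution. So the acceptance probabilities of the machine on $\mathbf P$ and on $\mathbf M$ differ by at most $0.02$. For a correct machine they would differ by at least $0.98$.

**Part 2.** We couple $\mathbf F^*$ with $\mathbf P^*$. Independently for each $\mathfrak m$, draw a uniform $v_0\in R/\mathfrak m^\mu$. Keep the entry of $\mathbf F^*$ if $v_0$ is a unit, and multiply it by $v_0$ otherwise. The result is distributed as $\mathbf P^*$, since multiplication by a unit preserves the uniform distribution.

If the residue characteristic is at most $100\mu^2$, then $Q=0$ in $R/\mathfrak m^\mu$, and the entry does not change. Otherwise it changes with probability at most $1/(100\mu^2)$.

Fix Arthur's coins and the table $\mathbf F^*$, and suppose that some message of Merlin is accepted. The computation on that message depends on at most $\mu^2$ entries. With probability at least $0.99$ none of them changes, and the same message is accepted on $\mathbf P^*$.

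Applying Lemma 6.1 for each choice of Arthur's coins and averaging, we get
$$\Pr[\text{accept }\mathbf P]\ge\Pr[\text{accept }\mathbf F]-0.03.$$
A correct protocol for non-primality accepts $\mathbf F$ with probability at least $0.99\cdot\frac23$. It accepts $\mathbf P$ with probability at most $\frac13+0.01$. This is a contradiction. ∎

## 7 Conclusion & open problems

Primality of proper radical ideals is coNP-hard and lies in coAM, so only derandomization separates the two bounds. For proper ideals without embedded primes, the worst-case cost of a black-box proof of non-primality grows polynomially with the multiplicity. Two questions remain open.

- For polynomials given by circuits, is primality in coAM for all proper ideals without embedded primes? By Theorem 1.5, even a bound in the polynomial hierarchy would have to use more than evaluation over finite rings. We also do not know a hardness result that rules such a bound out.
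- Theorem 1.4 approximates the number of minimal primes of a radical ideal over $\mathbb Q$, even when that number is exponential. Can the number of minimal primes over $\mathbb C$ also be approximated within the polynomial hierarchy?
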